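\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\obM}{\overline{\mathbf M}}
\newcommand{\Tei}{\mathcal B^{\operatorname{tei}}_g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
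\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Fine moduli of admissible covers]{The smallest groups with a fine moduli space of admissible covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to construct a group $G$ of order $2^{O(g^2)}$ whose connected admissible covers of stable curves of genus $g$ have a smooth, projective, fine moduli space. The group found by Abramovich, Corti and Vistoli \cite{ACV} has order doubly exponential in $g$. The second is to show that the exponent $g^2$ is optimal among all finite groups.

All logarithms are to base $2$, unless written $\ln$.

\subsection{Smooth covers of $\obM_g$ and the size of the level}

Abelian level structures give smooth covers of the moduli space of smooth curves, but the normalization of $\obM_g$ in such a cover is in general singular. Looijenga \cite{Loo} obtained smooth compact covers from Prym level structures, and Pikaart and de Jong \cite{PdJ} obtained them from nilpotent quotients of the surface group. These constructions were extended by Boggi and Pikaart \cite{BP} and by Boggi \cite{Bog}.

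A modular interpretation came with \cite{ACV}. There the stack $\Tei(G)$ of twisted Teichm\"uller structures is defined by removing the center of $G$ from the automorphism groups of connected admissible $G$-covers. It is shown to be a scheme for Looijenga's groups, and for suitable groups of Pikaart and de Jong of class at least $3$. For the smallest of these groups, $\log|G|$ grows like $g^3$. The final theorem of \cite{ACV} gives, for distinct primes $p$ and $q$, a group $G_{\{p,q\}}$ whose connected admissible covers themselves have no automorphisms. Even for the best choice of primes,
$$\log|G_{\{2,3\}}|\sim 2g\cdot 9^g .$$

Automorphisms of twisted covers have since been analyzed by Chiodo and Farkas \cite{CF} for cyclic groups and by Galeotti \cite{Gal} for general groups. Livingston \cite{Liv} studied a related problem, that of finding a small quotient of the surface group in which no simple loop dies. We know of no earlier improvement on the sizes above, and of no earlier work on lower bounds for them.

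\subsection{Summary of the paper}

Call a finite quotient $G$ of the genus $g$ surface group \emph{fine} if no connected admissible $G$-cover of a stable curve of genus $g$, in characteristic prime to $|G|$, has a nontrivial automorphism. Our main result is the following.

\begin{theorem}\label{Th:main}
\begin{enumerate}
\item For every $g\ge2$ there is a fine group $G$, metabelian of exponent $6$, with $|G|\le 2^{1000g^2}$. Its connected admissible covers have a smooth projective fine moduli scheme over $\ZZ[1/6]$, finite and flat over $\ocM_g$.
\item For all sufficiently large $g$, every fine group has order greater than $2^{g^2/30000}$. The same bound holds whenever $\Tei(G)$ is a nonempty scheme.
\end{enumerate}
\end{theorem}

Thus the least possible order is $2^{\Theta(g^2)}$, with or without removal of the center. We do not determine the best constant in the exponent.

\subsubsection{The construction}
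The group $G_{\{p,q\}}$ records the homology of all cyclic covers of degrees $p$ and $q$. In Section \ref{Sec:small} we show that $O(g)$ of these covers suffice, for any two distinct primes. The reason is that a product of Dehn twists can be detected by any cyclic cover whose character satisfies conditions on just four homology classes. The two-prime scheme is taken from \cite{ACV}, and the detection of twists in the homology of covers from \cite{Loo}.

\subsubsection{The lower bound}
Suppose that four separating curves bound a four-holed sphere and have monodromies $x,x^{-1},x,x^{-1}$, with $x\ne1$. Pinching them gives a cover with a nontrivial automorphism. In Section \ref{Sec:lower} we show that if $\log|G|$ is small compared with $g^2$, then some connected $G$-cover either contains this configuration or is abelian over a subsurface of genus $2$. The second alternative also gives an automorphism.

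The lifting results needed for this are in Section \ref{Sec:lifting}. They use a counting formula of Turaev \cite{Tur}, an argument of Gasch\"utz \cite{Gas}, and the induction on quasi-minimal normal subgroups of Nikolov and Segal \cite{NS}. The classification of finite simple groups enters through three quoted theorems, from \cite{AG}, \cite{LS} and \cite{LT}. The linear algebra is collected in the appendix.

\subsubsection{The price of the Galois property}
The cover of $\obM_g$ constructed in \cite{ACV} is Galois with group $\Out(G)$, and Theorem \ref{Th:main}(1) makes no such assertion. This cannot be avoided. In Section \ref{Sec:galois} we prove that a fine group whose cover is Galois with group $\Out(G)$ satisfies $\log|G|\ge c\,2^g$, for an absolute constant $c>0$. Among those groups the least order is therefore $2^{2^{\Theta(g)}}$.

\subsection{Summary of notation}
\begin{itemize}
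\item $\Sigma$, $\Pi$ --- a closed oriented surface of genus $g\ge2$, and its fundamental group.
\item $T_c$ --- the Dehn twist about a curve $c$.
\item $[a,b]$ --- the commutator $aba^{-1}b^{-1}$.
\item $H'$, $\Phi(H)$ --- the derived and Frattini subgroups of a finite group $H$.
\item $\gamma_i(H)$, $Z_i(H)$ --- the lower and upper central series, with final terms $\gamma_\infty(H)$ and $Z_\infty(H)$.
\item $M^*$ --- the Pontryagin dual of a finite module $M$.
\end{itemize}

\section{Terminology}

Here we translate the absence of automorphisms into a condition on epimorphisms $\Pi\to G$.

\subsection{Tuples}
A \emph{tuple with $h$ handles} in a group is a sequence $\bx=(a_1,b_1,\dots,a_h,b_h)$. Its \emph{handles} are the pairs $(a_i,b_i)$, and its \emph{boundary} is
$$w(\bx)=[a_1,b_1]\cdots[a_h,b_h].$$
Congruence of tuples modulo a normal subgroup is meant entry by entry. We identify epimorphisms $\Pi\to G$ with generating tuples having $g$ handles and boundary $1$.

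The mapping class group of a surface of genus $h$ with one boundary component acts on tuples with $h$ handles. It preserves the boundary and the subgroup generated, and it surjects onto $\operatorname{Sp}_{2h}(\FF_p)$ for every prime $p$.

\subsection{Admissible covers and their automorphisms}
We work over $\ZZ[1/|G|]$, and use the following facts from \cite{ACV}.
\begin{enumerate}
\item[(a)] Admissible $G$-covers of stable curves $C$ are equivalent to balanced twisted $G$-covers, that is, to representable maps $\cC\to\mathcal BG$ from balanced twisted curves with coarse space $C$. They form a smooth proper Deligne--Mumford stack with projective coarse space, flat and quasi-finite over $\ocM_g$ (\S\S2.2, 3, 4.3).
\item[(b)] If the nodes of $\cC$ have indices $r_i$, then $\Aut_C\cC\simeq\prod\ZZ/r_i$. The automorphisms of a connected cover which fix $C$ map to this group with kernel $Z(G)$ (\S\S7.1, 7.3).
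\item[(c)] If $G$ surjects onto $(\ZZ/m)^{2g}$ with $m\ge3$, every automorphism of a connected cover fixes $C$ (\S7.2).
\end{enumerate}
By (a), if $G$ is fine then the connected covers are represented by a smooth projective scheme, finite and flat over $\ocM_g$.

Let $\rho:\Pi\to G$ be an epimorphism. Let $c_1,\dots,c_s$ be disjoint, essential, pairwise non-isotopic simple closed curves, and let $r_i$ be the order of $\rho(c_i)$. For $u\in\ZZ^s$ write $T^u=\prod T_{c_i}^{u_i}$.

\begin{definition}
The product $T^u$ is a \emph{ghost} of $\rho$ if $\rho\circ T^u$ is conjugate to $\rho$ and $r_i\nmid u_i$ for some $i$.
\end{definition}

\begin{proposition}\label{Prop:criterion}
Let $G$ be a finite quotient of $\Pi$.
\begin{enumerate}
\item Suppose that $Z(G)=1$, that $G$ surjects onto $(\ZZ/m)^{2g}$ for some $m\ge3$, and that no epimorphism $\Pi\to G$ has a ghost. Then $G$ is fine.
\item Suppose that $g\ge3$, and that some epimorphism has a ghost or has abelian image on the first two handles. Then $\Tei(G)$ is not a scheme, and $G$ is not fine.
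\end{enumerate}
\end{proposition}

\begin{proof}
Pinch the $c_i$ to nodes of indices $r_i$. This gives a balanced twisted curve $\cC$ over $\CC$ with fundamental group $\Pi/\langle\!\langle c_i^{r_i}\rangle\!\rangle$, and $\rho$ defines a connected twisted cover of it. All connected balanced covers over $\CC$ arise in this way. In \cite[\S7.3]{ACV} the pinching map $\psi:\Sigma\to\cC$ is constructed so that $\psi\circ T_{c_i}=\sigma_i\circ\psi$, where $\sigma_i$ generates the $i$-th factor of $\Aut_C\cC$. That construction does not involve the cover. Hence $\prod\sigma_i^{u_i}$ lifts to the cover exactly when $\rho\circ T^u$ is conjugate to $\rho$.

(1) By (b) and (c), every automorphism group embeds in $\prod\ZZ/r_i$, and so has order invertible on the base. Over $\CC$ these groups are trivial, as there are no ghosts. Near a geometric point with automorphism group $A$, the stack is \'etale locally $[U/A]$ with $U$ smooth over the base. The fixed locus $U^A$ is nonempty and smooth over the base, so it has a complex point. Thus $A=1$.

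(2) It suffices to find an automorphism of a connected cover which is nontrivial on $\cC$. A ghost gives one. If $\rho$ is trivial on the first handle, pinching the boundary of this handle gives an elliptic tail over which the cover is trivial, and the involution of the tail lifts.

Suppose finally that $\rho$ is abelian on the subsurface $S$ formed by the first two handles, and that $\rho(c)\ne1$ for $c=a_1$ or $c=b_1$. Choose $c'\subset S$ so that $c\cup c'$ bounds a subsurface of $S$ of genus $1$. Then $T_cT_{c'}^{-1}$ acts trivially on $H_1(S)$ and is the identity outside $S$, so it is a ghost.
\end{proof}

\section{A small fine group}\label{Sec:small}

Fix distinct primes $p$ and $q$.

\subsection{The group}

\begin{lemma}\label{Lem:forms}
There is a set $\cX_p$ of pairwise non-proportional nonzero linear forms on $\FF_p^{2g}$, with
$$|\cX_p|\le\bigl\lceil p^4(p-1)^{-2}(8g+1)\ln p\bigr\rceil,$$
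having the following property. Given independent vectors $v_1,\dots,v_4$ and $j\in\{1,2\}$, some $\chi\in\cX_p$ satisfies $\chi(v_i)=0$ for $i\le j$ and $\chi(v_i)\ne0$ for $i>j$.
\end{lemma}

\begin{proof}
There are fewer than $2p^{8g}$ requirements, and a random form meets a given one with probability at least $(p-1)^2/p^4$. The stated number of independent random forms all miss it with probability at most $p^{-8g-1}$. So some choice meets every requirement. Discard zero forms and proportional repetitions.
\end{proof}

For $\chi\in\cX_p$, let $M_\chi$ be the augmentation ideal of the group algebra of $\FF_p^{2g}/\ker\chi$ over $\FF_q$. It has dimension $p-1$. Put
$$G_{p,q}=\Bigl(\bigoplus_{\chi\in\cX_p}M_\chi^{\,2g-2}\Bigr)\rtimes\FF_p^{2g},\qquad G=G_{p,q}\times G_{q,p}.$$
Using all nonzero forms up to scalars would give the group $G_{\{p,q\}}$ of \cite{ACV}.

\begin{lemma}\label{Lem:group}
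The group $G$ is a metabelian quotient of $\Pi$ of exponent $pq$. It has trivial center and abelianization $(\ZZ/pq)^{2g}$.
\end{lemma}

\begin{proof}
The forms in $\cX_p$ have no common nonzero root, so $\FF_p^{2g}$ acts on $\bigoplus M_\chi$ faithfully and without invariants. This gives everything except the existence of an epimorphism.

Identify $H_1(\Sigma,\FF_p)$ with $\FF_p^{2g}$, and let $K\subset\Pi$ be the kernel of $\chi$. The Chevalley--Weil formula gives $H_1(K,\FF_q)\simeq\FF_q^{2g}\oplus M_\chi^{2g-2}$. As $p\neq q$, it follows that $\chi$ lifts to an epimorphism $\Pi\to M_\chi^{2g-2}\rtimes\FF_p$. These maps combine to a homomorphism $\Pi\to G_{p,q}$. The Sylow $q$-subgroup of its image is a submodule surjecting onto each $M_\chi^{2g-2}$. Different $M_\chi$ have no common constituent, so the homomorphism is onto.

Finally, $G_{p,q}$ and $G_{q,p}$ are solvable and their abelianizations have coprime orders. They therefore have no common nontrivial quotient, and $\Pi$ surjects onto their product.
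\end{proof}

\subsection{Routes in a stable graph}
A \emph{route} in the dual graph of a stable curve is either a circuit, or a path joining two distinct vertices of positive genus, called its \emph{ends}.

\begin{lemma}\label{Lem:routes}
A stable graph with at least one edge has two routes, possibly equal, with exactly one common edge and with at most three distinct ends in all.
\end{lemma}

\begin{proof}
Identify all vertices of positive genus to a single vertex $v_0$. If there are none, let $v_0$ be any vertex. Circuits in the resulting graph give routes, and every vertex other than $v_0$ has valence at least $3$. If there is a loop, use it twice.

Otherwise we use the classical argument producing a circuit with a chord. Take a maximal path $v_0v_1\cdots v_n$ starting at $v_0$. Besides its last edge, there are two more edges $v_nv_i$ and $v_nv_j$, with $i\le j<n$. The circuits $v_j\cdots v_nv_j$ and $v_i\cdots v_jv_nv_i$ share only the edge $v_nv_j$. If both pass through $v_0$, then $j=0$. In that case the two routes, if both are paths, share an end.
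\end{proof}

\subsection{Detecting Dehn twists}

\begin{proposition}\label{Prop:detect}
Let $\rho:\Pi\to G$ be any epimorphism. If $\rho\circ T^u$ is conjugate to $\rho$, then $pq\mid u_i$ for all $i$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove that $q\mid u_i$. The map $\rho$ identifies $H_1(\Sigma,\ZZ/pq)$ with $G/G'$, so $T^u$ acts trivially on $H_1(\Sigma,\FF_q)$. Each $\chi\in\cX_p$ defines a cyclic cover $\Sigma_\chi$, with fundamental group $K$ and generating deck transformation $\tau$.

The class $T^{pu}$ lifts to a product $\widetilde T$ of Dehn twists on $\Sigma_\chi$. The exponent on each curve over $c_i$ is $pu_i$ if $\chi(c_i)=0$, and $u_i$ otherwise. We claim that $\widetilde T$ acts trivially on $H_1(\Sigma_\chi,\FF_q)$. Indeed, $\rho(K)$ surjects onto $M_\chi^{2g-2}\times\FF_q^{2g}$, whose dimension $p(2g-2)+2$ equals that of $H_1(K,\FF_q)$. Hence $H_1(K,\FF_q)$ is a quotient of $\rho(K)$. Some automorphism of $\Pi$ representing $T^{pu}$ fixes $\rho$, so some lift of $T^{pu}$ acts trivially on this homology group. Thus $\widetilde T$ acts as a power of $\tau$. It is also unipotent, and $p\ne q$, which proves the claim.

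Suppose that some $u_i$ is prime to $q$. Form the dual graph of those curves $c_i$ with $q\nmid u_i$. Take the two routes of Lemma \ref{Lem:routes}, with common edge $c_1$, say. Choose a one-holed torus inside the component corresponding to each end. Realize the routes by closed curves or arcs $\eta_+$, $\eta_-$ which avoid these tori, cross the curves on the route once, and cross no other curve of the graph. Curves with $q\mid u_i$ contribute nothing to the formulas below.

\textsc{Case 1: both routes are circuits.} The Picard--Lefschetz formula gives $\langle T^u\eta_+-\eta_+,\eta_-\rangle=\pm u_1\ne0$ in $\FF_q$, a contradiction.

\textsc{Case 2: some route is a path.} Choose a nonseparating curve in each torus. In $H_1(\Sigma,\FF_p)$ these curves are independent modulo the span $R$ of $c_1$ and of the closed curve among the $\eta_\pm$, if there is one. Either $\dim R\le1$ and there are at most three tori, or $\dim R\le2$ and there are two. Completing to four independent vectors, we find $\chi\in\cX_p$ which vanishes on $R$ and is nonzero on each chosen curve.

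The curve $c_1$ has $p$ lifts $\tau^j\tilde c$. Lift $\eta_\pm$ to $\tilde\eta_\pm$ crossing $\tilde c$. Let $\zeta\in\overline\FF_q$ be a primitive $p$-th root of unity, and consider the chains
$$\sum_{j=0}^{p-1}\zeta^{\pm j}\tau^j\tilde\eta_\pm .$$
For a circuit this chain is a cycle. For a path, the preimage of each end component is connected, and the boundary of the chain has degree $\pm\sum_j\zeta^{\pm j}=0$ in it. So the chain can be closed up inside these preimages. The resulting cycles $\alpha_\pm$ satisfy
$$\langle\widetilde T\alpha_+-\alpha_+,\alpha_-\rangle=\pm pu_1\sum_{j=0}^{p-1}\zeta^j\zeta^{-j}=\pm p^2u_1\ne0,$$
contradicting the claim.
\end{proof}

\begin{theorem}\label{Th:upper}
For all $g\ge2$ and all distinct primes $p,q$, the group $G$ is fine, and $\log|G|=O_{p,q}(g^2)$. For $\{p,q\}=\{2,3\}$ we have $\log|G|\le1000g^2$.
\end{theorem}

\begin{proof}
Lemma \ref{Lem:group} and Proposition \ref{Prop:detect} verify the hypotheses of Proposition \ref{Prop:criterion}(1). The order is bounded using Lemma \ref{Lem:forms}. In particular $|\cX_2|\le89g+13$ and $|\cX_3|\le178g+24$, so that
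$$\log|G|=2g\log6+(2g-2)\bigl(|\cX_2|\log3+2|\cX_3|\bigr)\le1000g^2 .\qedhere$$
\end{proof}

This proves Theorem \ref{Th:main}(1).

\section{Lifting tuples with prescribed boundary}\label{Sec:lifting}

The results of this section allow us to alter part of an epimorphism without losing the surface relation or surjectivity.

\subsection{Counting lifts}
Let $N$ be a normal subgroup of a finite group $H$, put $Q=H/N$, and fix a Schur cover $\widetilde Q\to Q$. The \emph{invariant} of a tuple in $Q$ is the boundary of any lift to $\widetilde Q$. The group $\widetilde Q$ maps, over $Q$, to every central extension of $Q$ by $\CC^\times$. So the invariant determines the boundary of a lift to any such extension.

The next lemma is a version with boundary of \cite[Theorem 1.1]{Tur}; we include a proof. For a tuple $\bx$ in $H$ with $h\geq1$ handles and for $t\in w(\bx)N$, let $\pi(\bx,t)$ be the proportion of tuples $\by\equiv\bx\pmod N$ with $w(\by)=t$.

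\begin{lemma}\label{Lem:count}
Let $\Theta$ be the set of irreducible characters of $N$ fixed by all entries of $\bx$.
\begin{enumerate}
\item We have $\bigl|\,|N|\,\pi(\bx,t)-1\bigr|\le\sum_{1\ne\theta\in\Theta}\theta(1)^{2-2h}$.
\item If $\bx$ generates $H$ modulo $N$, then $\pi(\bx,t)$ depends only on $h$, $t$ and the invariant of the image of $\bx$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be an irreducible character of $N$, of degree $d$. Let $e_\theta\in\CC[N]$ be its central idempotent, and let $\epsilon_{ij}$ be matrix units of $\CC[N]e_\theta$. If $a\in H$ fixes $\theta$, write $ae_\theta=a_\theta u_a$, where $u_a\in\CC[N]e_\theta$ is unitary and $a_\theta$ commutes with $\CC[N]e_\theta$. Up to a scalar, $a_\theta$ depends only on $aN$.

By Schur orthogonality, the mean of $n\otimes n^{-1}$ over $N$ is $\sum_\theta d^{-1}\sum_{i,j}\epsilon_{ij}\otimes\epsilon_{ji}$. Substituting this twice, we find that the mean of $[an,bm]$ over $n,m\in N$ is
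$$\sum_\theta d^{-2}\sum_{i,j,r,s}a\,\epsilon_{ij}\,b\,\epsilon_{rs}\,\epsilon_{ji}\,a^{-1}\epsilon_{sr}\,b^{-1}\ \in\ \CC[H].$$
The term of $\theta$ vanishes unless $a$ and $b$ fix $\theta$. When they do, the identities
$$\sum u\epsilon_{ij}\otimes\epsilon_{ji}u^{-1}=\sum\epsilon_{ij}\otimes\epsilon_{ji},\qquad \sum\epsilon_{ij}\epsilon_{rs}\epsilon_{ji}\epsilon_{sr}=e_\theta$$
show that the term equals $d^{-2}[a_\theta,b_\theta]$. Multiplying over the handles gives
$$\sum_t\pi(\bx,t)\,t=\sum_{\theta\in\Theta}\theta(1)^{-2h}\,w(\bx_\theta).$$
Now $w(\bx_\theta)$ is $w(\bx)$ times a unitary element of $\CC[N]e_\theta$. Its coefficients therefore have absolute value at most $\theta(1)^2/|N|$, and for $\theta=1$ they equal $1/|N|$. This proves (1).

In (2), $\Theta$ is the set of $H$-invariant characters. For each of them the elements of $\CC^\times a_\theta$, $a\in H$, form a central extension of $Q$ by $\CC^\times$. So the invariant determines $w(\bx_\theta)$.
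\end{proof}

\begin{lemma}\label{Lem:gaschutz}
Let $\bx$ generate $H$. A generating tuple of $Q$, with the same number of handles and the same invariant as the image of $\bx$, lifts to a generating tuple of $H$ with boundary $w(\bx)$.
\end{lemma}

\begin{proof}
This is Gasch\"utz's argument. Let $U\le H$ satisfy $UN=H$. By Lemma \ref{Lem:count}(2), applied to $U\to Q$, the two tuples of $Q$ have equally many lifts to $U$ with boundary $w(\bx)$. Every lift generates such a subgroup. By induction on $|U|$, they have equally many lifts with this boundary which generate $U$. Take $U=H$.
\end{proof}

\begin{corollary}\label{Cor:clear}
Let $\bx$ generate $H$ and have $h\ge3m$ handles, where $m=\lfloor\log|Q|\rfloor$. There is a generating tuple with $h$ handles and boundary $w(\bx)$ whose first $h-3m$ handles lie in $N$.
\end{corollary}

\begin{proof}
We may assume $Q\ne1$. We first show that every element of $\widetilde Q'$ is a product of $2m$ commutators. For $t\in Q'$, the nonlinear characters contribute less than $|Q|4^{-m}\le1$ in absolute value to Frobenius's sum $\sum_\chi\chi(t)\chi(1)^{1-2m}$. So the sum is positive, and $t$ is a product of $m$ commutators.

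It remains to treat a central element of $\widetilde Q$ lying in $\widetilde Q'$. By transfer, its $p$-part lies in $P'$, for a Sylow $p$-subgroup $P$ of $\widetilde Q$. If $p^d$ exactly divides $|Q|$, then $P$ is generated by $d$ elements modulo its center. As $P$ is nilpotent, every element of $P'$ is then a product of $d$ commutators. The sum of these $d$ over all $p$ is at most $m$.

Now take $h-3m$ trivial handles, then $2m$ handles realizing the invariant of $\bx$, then $m$ handles of the form $(y,1)$ generating $Q$. Apply Lemma \ref{Lem:gaschutz}.
\end{proof}

\subsection{Semisimple kernels}
We quote two theorems.
\begin{itemize}
\item Liebeck and Shalev \cite[Theorem 1.1]{LS}: for finite quasisimple groups $S$ and fixed $s>1$, the sum $\zeta_S(s)=\sum_\chi\chi(1)^{-s}$ over the irreducible characters tends to $1$ as $|S|\to\infty$.
\item Lucchini and Thakkar \cite[\S6]{LT}: let $A$ be a nonabelian minimal normal subgroup of a finite group $L$ having at most $\delta$ chief factors. If $d\ge\lceil 8/5+\log_{|A|}\delta\rceil$, then any $d$ elements generating $L/A$ lift to generators of $L$.
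\end{itemize}

\begin{lemma}\label{Lem:semisimple}
There is an absolute constant $c_0$ with the following property. Let $E\neq1$ be a perfect normal subgroup of $H$ whose image in $H/Z(H)$ is a product of nonabelian simple groups. Let $\ell\ge\log|H/Z(H)|$, and let $\bx$ be any tuple in $H$ with $h\ge c_0+\frac12\log\ell$ handles. Then
\begin{enumerate}
\item every element of $w(\bx)E$ is the boundary of a tuple congruent to $\bx$ modulo $E$;
\item some tuple congruent to $\bx$ modulo $E$ generates a subgroup containing $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $E$ is a central product of at most $\ell$ quasisimple groups. Let $B$ bound $\zeta_S(2)$ for all quasisimple $S$. Then $\zeta_E(2h-2)\le(1+2^{4-2h}B)^\ell<2$ if $c_0$ is large, and (1) follows from Lemma \ref{Lem:count}(1).

For (2), consider the image of $\langle\bx\rangle E$ in $H/Z(H)$. It has at most $\ell$ chief factors, and those inside the image of $E$ are nonabelian. Applying the theorem of Lucchini and Thakkar to them in turn, we get $\by\equiv\bx$ with $E\le\langle\by\rangle Z(H)$. Pass to derived subgroups.
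\end{proof}

\subsection{Groups with little first cohomology}

\begin{proposition}\label{Prop:lift}
Let $k$ be a sufficiently large integer. Let $L$ be a group with $\log|L|\le k^2$, such that $|H^1(L,M)|\le|M|^{k+1}$ for every nontrivial finite irreducible module $M$. Let $N$ be a normal subgroup with $[N,L]=N$, and let $\bx$ be a tuple with $h\ge4k$ handles which generates $L$ modulo $N$. Then each $t\in w(\bx)N$ is the boundary of a generating tuple congruent to $\bx$ modulo $N$.
\end{proposition}

\begin{proof}
The hypotheses pass to quotients of $L$. We use induction on $|N|$, the case $N=1$ being trivial.

Following \cite{NS}, choose $E\le N$ minimal among the nontrivial normal subgroups of $L$ with $[E,L]=E$. Put $Z=E\cap Z_\infty(L)$. Iterated commutation with $L$ kills every normal subgroup properly contained in $E$, so such subgroups lie in $Z$. Thus $M=E/Z$ is a chief factor of $L$, and it is not central. A maximal subgroup not containing $Z_\infty(L)$ is normalized by the first $Z_i(L)$ it does not contain. It is therefore normal and contains $L'\ge E$. It follows that $Z\le\Phi(L)$.

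\textsc{Case 1: $Z$ is not central in $L$.} Put $Y=Z\cap Z_2(L)$. Then $A=[Y,L]$ is a nontrivial central subgroup, and $Y$ is abelian because $L'$ centralizes $Z_2(L)$. By induction we may assume that $\bx$ generates $L$ modulo $A$ and that $w(\bx)\in tA$. Replacing each $(a_i,b_i)$ by $(a_iy_i,b_iy_i')$, with $y_i,y_i'\in Y$, multiplies the boundary by $\prod[a_i,y_i'][y_i,b_i]$. The commutator map $Y\times L\to A$ is bimultiplicative, so this product takes every value in $A$. The new tuple generates $L$, since $Y\le\Phi(L)$.

In the other two cases we may assume, by induction, that $\bx$ generates $L$ modulo $E$ and that $w(\bx)\in tE$.

\textsc{Case 2: $Z$ is central and $M$ is nonabelian.} Then $E'\not\le Z$, so $E$ is perfect. Apply Lemma \ref{Lem:semisimple}(2) to the first $2k$ handles. Then correct the boundary by applying Lemma \ref{Lem:semisimple}(1) to the others.

\textsc{Case 3: $Z$ is central and $M$ is abelian.} We first bound $|Z|$. The commutator map embeds $(E')^*$ in $\Hom_L(M,M^*)$, so $|E'|\le|M|$. In the exact sequence
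$$0\to M^*\to(E/E')^*\to(Z/E')^*\to0$$
the middle term has no invariants, because $[E,L]=E$. So $(Z/E')^*$ embeds in $H^1(L,M^*)$. Together these give $|Z|\le|M|^{k+2}$.

No nontrivial linear character of $E$ is $L$-invariant. A character of $Z$ which is nontrivial on $E'$ defines a nonzero invariant alternating form on $M$, necessarily nondegenerate. Exactly one irreducible character of $E$ lies over it, and its degree is $|M|^{1/2}$. The sum in Lemma \ref{Lem:count}(1), for the subgroup $E$, is thus at most $|Z|\,|M|^{1-h}\le\frac12$. Among the tuples congruent to $\bx$ modulo $E$, the proportion with boundary $t$ is therefore at least
$$\frac1{2|E|}\ge\tfrac12|M|^{-k-3}.$$

Such a tuple which fails to generate lies in a maximal subgroup $U$ with $UE=L$. Then $U\ge Z$, and $U/Z$ is a complement of $M$ in $L/Z$. There are at most $|Z^1(L/E,M)|\le|M|^{k+2}$ complements, each accounting for a proportion $|M|^{-2h}$ of the tuples. Since $|M|^{k+2-2h}<\frac12|M|^{-k-3}$, some tuple with boundary $t$ generates $L$.
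\end{proof}

\section{The lower bound}\label{Sec:lower}

\textbf{Convention.} In this section $k$ is a sufficiently large integer, $g\ge164k$, and $G$ is a quotient of $\Pi$ with $\log|G|\le k^2$.

\subsection{Choosing a subsurface}
For a finite group $H$, let $\nu(H)$ be the sum of $\log|M|$ over the noncentral factors $M$ of a chief series. Intersecting the series with a subgroup $H_1$ shows that $\nu(H_1)$ is at most the sum of $\log|M|$ over those factors which $H_1$ does not centralize. In particular $\nu(H_1)\le\nu(H)$.

Consider all pairs consisting of an epimorphism $\Pi\to G$ and an integer $0\le h\le g$. Write $\bx$ for the first $h$ handles, and put $H=\langle\bx\rangle$. Fix a pair minimizing
$$\Psi=3\nu(H)+\log|H'|+k(g-h).$$
For $h=g$ we have $\Psi\le4k^2$. Hence our pair has $h\ge g-4k\ge160k$.

\begin{lemma}\label{Lem:multiplicity}
Let $M$ be a noncentral abelian chief factor of $H$, of dimension $n$ over the field $\End_HM$. The number $\delta$ of factors isomorphic to $M$ in a chief series is at most $kn$.
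\end{lemma}

\begin{proof}
Suppose $\delta>kn$, and put $Q=H/C_H(M)$. Then
$$k\log|Q|\le kn\log|M|<\delta\log|M|\le k^2 .$$
By Corollary \ref{Cor:clear} we may change $\bx$, keeping its boundary and the group it generates, so that its first $h-j$ handles centralize $M$, with $j\le3\log|Q|$. Replacing $h$ by $h-j$ lowers $\nu$ by at least $\delta\log|M|$. It therefore lowers $\Psi$, a contradiction.
\end{proof}

For a prime $p$, put $V_p=\FF_p^{2h}$ and $W_p=H'/(H')^p\gamma_3(H)$. The tuple $\bx$ defines a surjection $V_p\to H/H'H^p$, and commutators give a surjection $\bigwedge^2V_p\to W_p$. For a subspace $U$, write $[U,U]$ for the image of $\bigwedge^2U$.

\begin{lemma}\label{Lem:stable}
If $U\subset V_p$ has codimension $j$, then $\dim W_p/[U,U]\le kj$.
\end{lemma}

\begin{proof}
As $\dim W_p\le k^2$, we may assume $j\le k$. The space $U$ contains a subspace of dimension $2(h-j)$ which is nondegenerate for the standard symplectic form. After applying a mapping class, we may assume that the first $h-j$ handles have classes in $U$. Replacing $h$ by $h-j$ then lowers $\log|H'|$ by at least $\dim W_p/[U,U]$. The claim follows from the minimality of $\Psi$.
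\end{proof}

\subsection{Nilpotent groups}
The following lemma is a standard successive approximation.

\begin{lemma}\label{Lem:nilpotent}
Let $P$ be a finite $p$-group and let $A=\langle a_1,\dots,a_m\rangle\le P$. Assume that the $[a_i,a_j]$ span $P'/(P')^p\gamma_3(P)$. Then $P'\le A$. Moreover, for any $b_i\in P$ and $t\in P'$ there are $u_i\in A$ with $\prod[a_i,b_iu_i]=t$.
\end{lemma}

\begin{proof}
Consider the graded Lie ring with terms $\fg_c=\gamma_c(P)/\gamma_{c+1}(P)$, and let $\fa\subset\fg_1$ be the image of $A$. By Nakayama's lemma $\fg_2=[\fa,\fa]$. If $c\ge2$ and $\fg_c=[\fa,\fg_{c-1}]$, two applications of the Jacobi identity give
$$\fg_{c+1}=[\fg_1,[\fa,\fg_{c-1}]]\subset[[\fa,\fa],\fg_{c-1}]+[\fa,\fg_c]\subset[\fa,\fg_c].$$
By induction $\gamma_c(A)$ surjects onto $\fg_c$ for all $c\ge2$, so $P'\le A$. Multiplying the $u_i$ by elements $v_i\in\gamma_{c-1}(A)$ changes $\prod[a_i,b_iu_i]$ by $\prod[a_i,v_i]$ modulo $\gamma_{c+1}(P)$. These products fill $\fg_c$, so the equation can be solved one layer at a time.
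\end{proof}

\subsection{Prescribing four boundaries}

\begin{proposition}\label{Prop:four}
For any $t_1,\dots,t_4\in H'$ there is a generating tuple $(\by_1,\by_2,\by_3,\by_4)$ of $H$, whose blocks have $40k$, $40k$, $40k$ and $h-120k$ handles, such that $w(\by_i)=t_i$.
\end{proposition}

\begin{proof}
Put $N=\gamma_\infty(H)$. Call a normal subgroup of prime index in $H$ \emph{exceptional} if it belongs to the family of Lemma \ref{Lem:restriction}. For each $p$ there are at most $32k^8$ exceptional subgroups of index $p$. They give hyperplanes in $V_p$.

\textsc{Step 1: the quotient $H/N$.} Let $P$ be the Sylow $p$-subgroup of $H/N$. Thus $P/\Phi(P)=H/H'H^p$ and $P'/(P')^p\gamma_3(P)=W_p$. Choose four families of $40k$ vectors in $V_p$, independently and uniformly at random. By Lemma \ref{Lem:stable}, Proposition \ref{Prop:random} applies to the dual of $W_p$. So, except with probability at most
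$$4\cdot2^{2-k}+4\cdot32k^8\,2^{-40k}+2^{-160k}<1,$$
the following all hold: the commutators within each family span $W_p$; no family lies in an exceptional hyperplane; and the $160k$ vectors are independent.

Fix such a choice and complete it to a basis of $V_p$. Order the basis so that the $i$-th family gives the first $40k$ of the $a$-entries of the $i$-th block. Lift its image in $P/\Phi(P)$ to a generating tuple of $P$. By Lemma \ref{Lem:nilpotent}, each block generates a group containing $P'$. By the same lemma we can make the boundary of the $i$-th block equal to the image of $t_i$, without changing the group it generates.

Take the product over all $p$. We obtain four blocks which together generate $H/N$ and have boundaries $t_iN$. Let $L_i\le H$ be the preimage of the group generated by the $i$-th block. It contains $H'$ and lies in no exceptional subgroup.

\textsc{Step 2: lifting to $H$.} We check the hypotheses of Proposition \ref{Prop:lift} for $L=L_i$. By Lemma \ref{Lem:restriction}, noncentral abelian chief factors of $H$ stay irreducible and nontrivial on $L$. They keep their endomorphism fields, and nonisomorphic ones stay nonisomorphic.

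If $[N,L]\ne N$, then $L$ centralizes a chief factor $N/N_1$ of $H$. This factor is abelian since $N\le L$, and noncentral since $[N,H]=N$. That is impossible, so $[N,L]=N$.

Refining a chief series of $H$ through $L$ shows that the bound of Lemma \ref{Lem:multiplicity} holds for $L$ as well. Let $M$ be a nontrivial finite irreducible $L$-module, occurring $\delta\ge0$ times as a chief factor, and put $C=C_L(M)$. Then
$$|\Hom_L(C,M)|\le|\End_LM|^\delta\le|M|^k .$$
Aschbacher and Guralnick \cite[Theorem A]{AG} prove that the first cohomology of a finite group in a finite faithful irreducible module is smaller than the module. So $|H^1(L/C,M)|<|M|$, and the inflation-restriction sequence gives $|H^1(L,M)|\le|M|^{k+1}$.

By Proposition \ref{Prop:lift}, the $i$-th block lifts to a generating tuple $\by_i$ of $L_i$ with boundary $t_i$. The four groups $L_i$ generate $H$.
\end{proof}

\subsection{The automorphism}

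\begin{theorem}\label{Th:lower}
Let $g$ be sufficiently large, and let $G$ be a quotient of $\Pi$ with $\log|G|\le\lfloor g/164\rfloor^2$. Then $\Tei(G)$ is not a scheme, and $G$ is not fine.
\end{theorem}

\begin{proof}
Take $k=\lfloor g/164\rfloor$, and $\bx$ and $H$ as above. If $H$ is abelian, Proposition \ref{Prop:criterion}(2) applies. Otherwise choose $1\ne x\in H'$, and replace $\bx$ by the tuple of Proposition \ref{Prop:four} for
$$(t_1,t_2,t_3,t_4)=(x,\ x^{-1},\ x,\ x^{-1}w(\bx)).$$
This gives an epimorphism $\rho:\Pi\to G$. Merge the last $g-h$ handles into the fourth block. Then $\Sigma$ is a four-holed sphere, containing the base point, with four surfaces of positive genus attached along curves $c_1,\dots,c_4$. The monodromies of these curves are $x,x^{-1},x,x^{-1}$.

The twist $T_{c_i}$ conjugates the $i$-th block by $x^{\pm1}$ and fixes the other blocks. For suitable signs $u_i=\pm1$, therefore, $T^u$ conjugates every block by $x$. As $x\ne1$, it is a ghost of $\rho$, and Proposition \ref{Prop:criterion}(2) applies again.
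\end{proof}

Since $164^2<30000$, this completes the proof of Theorem \ref{Th:main}.

\section{Covers with Galois group $\Out(G)$}\label{Sec:galois}

The connected $G$-covers of a smooth complex curve correspond to epimorphisms $\Pi\to G$ up to conjugacy. The group $\Out(G)$ acts freely on this set. It acts transitively exactly when all epimorphisms have the same kernel, as they do for $G_{\{p,q\}}$. A fine group is nontrivial and has trivial center, so it is not nilpotent.

\begin{theorem}\label{Th:galois}
There is an absolute constant $c>0$ with the following property. If $G$ is a finite non-nilpotent quotient of $\Pi$, and all epimorphisms $\Pi\to G$ have the same kernel, then $\log|G|\ge c\,2^g$.
\end{theorem}

\begin{proof}
Put $\ell=\log|G|$.

\textsc{Case 1: $G$ is not solvable.} Let $Q$ be the quotient of $G$ by its solvable radical. Its socle $S$ is a product of nonabelian simple groups, and $C_Q(S)=1$. Let $E$ be the derived group of the preimage of $S$ in a Schur cover $\widetilde Q$. Put $m=\lceil c_0+\frac12\log\ell\rceil$, and suppose that $g\ge2m+1$.

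Lift to $\widetilde Q$ the image in $Q$ of an epimorphism $\Pi\to G$. Using Lemma \ref{Lem:semisimple}(2), alter the first $m$ handles modulo $E$ so that they generate a group containing $E$. Alter the next entry modulo $E$ in two ways with different images in $Q$. In each case restore the original boundary by applying Lemma \ref{Lem:semisimple}(1) to the last $m$ handles.

By Lemma \ref{Lem:gaschutz}, both resulting tuples of $Q$ lift to epimorphisms $\Pi\to G$. These differ by an automorphism of $G$. It induces an automorphism of $Q$ which is nontrivial, yet trivial on $S$. This contradicts $C_Q(S)=1$. So $g\le2m$, and $\ell\ge2^{g-2c_0-2}$.

\textsc{Case 2: $G$ is solvable.} Take a chief factor $M=\gamma_\infty(G)/N_1$, of characteristic $p$, say. Then $G/C_G(M)$ is nilpotent and nontrivial. Let $\cM$ be the direct sum of the trivial module and all factors of characteristic $p$ in a chief series, with scalars extended to $\overline\FF_p$. Its dimension is at most $\ell+1$. The kernel of $\Pi\to G$ is characteristic, so by the Jordan--H\"older theorem the isomorphism class of $\cM$ is invariant under $\Aut\Pi$.

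The module $\End\cM$ has a nontrivial one-dimensional submodule. Indeed, let $B$ be the image of $G$ on an irreducible constituent $M_0$ of $M\otimes\overline\FF_p$. If $B$ is abelian, take $\Hom(\overline\FF_p,M_0)$. Otherwise take the line in $\End M_0$ spanned by an element of $Z_2(B)\setminus Z(B)$.

The group $\Aut\Pi$ is transitive on characters $\Pi\to\overline\FF_p^\times$ of a given order. Hence the character of this submodule has at least $4^g-1$ translates. All of them occur in $\End\cM$, and so does the trivial character. Thus $(\ell+1)^2\ge4^g$.
\end{proof}

\appendix
\section{Alternating forms and restrictions of modules}

\subsection{Spaces of alternating forms}
The first lemma is a known type of statement, going back to Flanders \cite{Fla}. We give a proof valid over any field.

\begin{lemma}\label{Lem:flanders}
Suppose that all members of a linear space of bilinear forms on $X\times Y$ have rank at most $s$. Then they all vanish on some $X_1\times Y_1$, where $X_1$ and $Y_1$ have codimension at most $2s$.
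\end{lemma}

\begin{proof}
We may assume that some member $B_0$ has rank $s>0$. Its left and right kernels have codimension $s$. Let $B$ be a member whose restriction to these kernels has rank $s'$. Choose bases in which $B_0$ is $I_s$ bordered by zeros. Taking the Schur complement of an invertible block of size $s'$ in the restriction, we get an $s\times s$ matrix $C$ with
$$\rk B\ge s'+\rk C,\qquad\rk(B+B_0)\ge s'+\rk(C+I_s).$$
Adding gives $2s\ge2s'+s$, so $s'\le s/2$. Apply induction to the restricted forms.
\end{proof}

Let $k\ge1$, let $V$ be a finite-dimensional space over $\FF_p$, and let $F$ be a space of alternating forms on $V$. We assume that $\dim F\le k^2$. We also assume that, for every subspace $U\subset V$ of codimension $j$, the forms in $F$ vanishing on $U\times U$ make up a space of dimension at most $kj$.

\begin{lemma}\label{Lem:lowrank}
For $r\ge1$, at most $p^{18kr}$ forms in $F$ have rank at most $r$.
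\end{lemma}

\begin{proof}
We may assume $r<k$. For a subspace $F_0\subset F$, let $n(F_0)$ be the number of its forms of rank at most $r$. For $u\in V$ define $\phi_u:F_0\to V^*$ by $\phi_u(\beta)=\beta(u,\cdot)$. There are two possibilities.

\textsc{Case 1:} there is $\beta\in F_0$ of rank at most $r$ such that $\rk\phi_u\le2k$ for all $u\in\ker\beta$. By Lemma \ref{Lem:flanders} there are $F_1\subset F_0$ and $V_1\subset V$, each of codimension at most $4k$, with $F_1(\ker\beta,V_1)=0$. So the forms in $F_1$ vanish on $U=V_1\cap\ker\beta$, which has codimension at most $5k$.

A form $\beta'\in F_1$ of rank at most $2r$ vanishes on $U+\ker\beta'$. This is one of at most $p^{10kr}$ subspaces of codimension at most $2r$ containing $U$. By hypothesis there are then at most $p^{12kr}$ such $\beta'$. Taking differences within each coset of $F_1$, we get
$$n(F_0)\le p^{4k}p^{12kr}\le p^{16kr}.$$

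\textsc{Case 2:} there is no such $\beta$. Then each $\beta\in F_0$ of rank at most $r$ has a vector $u_0\in\ker\beta$ with $\rk\phi_{u_0}>2k$. Since $\phi_{u_0}=\phi_u+\phi_{u_0-u}$, at least half of the vectors $u\in\ker\beta$ have $\rk\phi_u>k$. Counting pairs $(\beta,u)$, we find $u$ with $\rk\phi_u>k$ and
$$n(\ker\phi_u)\ge\tfrac12p^{-r}n(F_0)\ge p^{-2r}n(F_0).$$

Start with $F_0=F$, and replace $F_0$ by $\ker\phi_u$ as long as Case 2 holds. The dimension drops by more than $k$ each time, so Case 1 is reached after at most $k$ steps. Hence $n(F)\le p^{2kr}p^{16kr}$.
\end{proof}

\begin{proposition}\label{Prop:random}
With probability at least $1-2^{2-k}$, no nonzero form in $F$ vanishes on the span of $40k$ independent uniformly random vectors of $V$.
\end{proposition}

\begin{proof}
Call the vectors $u_1,\dots,u_{20k},v_1,\dots,v_{20k}$. Let $\beta$ have rank $r\ge1$, and work in $V/\ker\beta$. If all $\beta(u_i,v_j)$ vanish, there is a subspace $Y$ with $u_i\in Y$ and $v_j\in Y^\perp$ for all $i,j$. There are at most $p^{r^2}$ subspaces, and for each the probability is $p^{-20kr}$. By Lemma \ref{Lem:lowrank}, the forms of rank $r\le k$ contribute a total probability of at most $\sum_{r\ge1}p^{-kr}\le2^{1-k}$.

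Suppose $r>k$. Projecting $V/\ker\beta$ onto $\FF_p^k$, we see that the $u_i$ span a space of dimension at most $k/2$ with probability at most $p^{k^2-10k^2}$. If they span a larger space, the $v_j$ are orthogonal to it with probability at most $p^{-10k^2}$. As $|F|\le p^{k^2}$, these forms contribute at most $2p^{-8k^2}\le 2^{1-k}$.
\end{proof}

\subsection{Restricting chief factors}

\begin{lemma}\label{Lem:restriction}
Let $\log|H|\le k^2$. There is a family of normal subgroups of prime index in $H$, at most $32k^8$ of each index, with the following property. Let $H'\le L\le H$, with $L$ contained in no member of the family. Then
$$\Hom_L(M_1,M_2)=\Hom_H(M_1,M_2)$$
whenever each $M_i$ is an abelian chief factor of $H$ or a trivial module of prime order. In particular the abelian chief factors of $H$ remain irreducible on $L$.
\end{lemma}

\begin{proof}
Let $q$ be the characteristic of an abelian chief factor. Let $\cM_q$ be the direct sum of the trivial module and the factors of characteristic $q$ in a chief series, with scalars extended to $\overline\FF_q$. By Clifford's theorem it is semisimple on every normal subgroup. The abelian group $H/H'$ acts on $X_q=\End_{H'}\cM_q$. We have $X_q=\bigoplus_Y X_Y$, where $X_Y$ is the endomorphism ring of the isotypic component of the irreducible $H'$-module $Y$.

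Let $I$ be the stabilizer of $Y$ in $H$, and let $J/H'$ be the Sylow $q$-subgroup of $I/H'$. By Green's theorem \cite[Theorem 8.11]{Nav}, a unique irreducible $J$-module lies over $Y$, and its restriction is $Y$. Since $\cM_q$ is semisimple on $J$, it follows that $J$ acts trivially on $X_Y$. So $I$ acts diagonalizably on $X_Y$. Consequently $X_q$ is a direct sum of at most $\dim X_q$ modules $\operatorname{Ind}_I^H\lambda$, with $\lambda$ a one-dimensional character of $I/H'$ and $[H:I]\le\dim X_q$.

Let the family consist of the subgroups of prime index containing some $\ker\lambda$. The abelian group $H/\ker\lambda$ has a cyclic subgroup of index at most $\dim X_q$. It thus has at most $2\dim X_q$ subgroups of a given prime index. As $\sum_q\dim\cM_q\le2k^2$, the family has at most $\sum_q2(\dim X_q)^2\le32k^8$ members of each index.

If $L$ lies in no member, then $L\ker\lambda=H$ for every $\lambda$. Since $\ker\lambda$ acts trivially on $\operatorname{Ind}_I^H\lambda$, the groups $L$ and $H$ have the same invariants in $X_q$. That is, $\End_L\cM_q=\End_H\cM_q$, which gives the stated equality. Finally, a semisimple module whose endomorphism ring is a field is irreducible.
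\end{proof}

\end{document}
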